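\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\diff}{{\rm d}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\epsilon}{\varepsilon}

\title{From a leaf to its closure. Symplectic and Poisson resolutions
without reduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laurent-Gengoux's theorem that builds symplectic
resolutions of the closure of a symplectic leaf out of a symplectic groupoid,
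in both the smooth and the holomorphic settings. No reduction theorem is used:
the symplectic form is already there over the leaf, it extends by continuity,
and a dimension count keeps it non-degenerate. The same principle gives the
version for multi-vector fields, and characterises the resolutions so obtained
with no assumption of simple connectedness.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation}

The closure $\bS$ of a symplectic leaf $\cS$ of a Poisson manifold $M$ need
not be a manifold, and even when it is one, the symplectic form of $\cS$ need
not extend to it. A {\em symplectic resolution}, a notion modelled on that of
Beauville \cite{Be}, repairs both defects. Laurent-Gengoux \cite{LG} builds
such resolutions from a symplectic groupoid $\Gamma\toto M$. He chooses a
submanifold $L\subset\bS$ which is Lagrangian along $\cS$, and divides
$\Gamma_L=s^{-1}(L)$ by a subgroupoid $R\toto L$. His main theorem
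\cite[Theorem 4.6]{LG} states that $R\backslash\Gamma_L$ is a complete \'etale
symplectic resolution of $\bS$, and describes its fibers over $\cS$.

We know of two ways to obtain the symplectic form, and both are reductions.

\begin{enumerate}
\item The proof in \cite{LG} goes through the $k$-differentials of \cite{ILX}
and a reduction lemma for multi-vector fields. It treats a source-connected $R$
first, takes a second quotient for a general $R$, and then identifies the
directions of the $R$-orbits with the symplectic orthogonal of $\Gamma_L$.
\item A shorter way starts from a remark of J.-H.~Lu \cite[Remark 4.9]{LG}:
for a source-connected $R$, the quotient is the symplectic reduction of the
coisotropic submanifold $\Gamma_L$. Such reductions are studied by Cattaneo
\cite{Ca}, and in great generality by Crooks and Mayrand
\cite[Theorems A and B]{CM}. Here one has to check that $L$ is coisotropic at
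singular points and that $R$ is isotropic. One then has to prove that the
restriction of the form to $\Gamma_L$ is $R$-invariant, and that its kernel is
exactly the tangent space to the orbits.
\end{enumerate}

{\em Our aim is to show that none of these verifications is needed.} A general
reduction theorem has to create a form on the quotient. In the present
situation, the form is given in advance on a dense open subset, and three
observations suffice. Write $\dim M=n$ and $\dim\cS=2l$.

\begin{enumerate}
\item[(a)] The quotient $R\backslash\Gamma_L$ is a manifold of dimension $2l$.
\item[(b)] On a dense open subset of $\Gamma_L$, the form $-\omega_\Gamma$ is
the pull-back of $\omega_\cS$ by the target map. It therefore descends to the
quotient everywhere.
\item[(c)] On a subspace of codimension $n-l$, a symplectic form of rank $2n$
keeps rank at least $2l$. The form on the quotient is therefore
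non-degenerate.
\end{enumerate}

In this argument, $R$ matters only through its being closed and through its
dimension.

The paper is organised as follows. Section \ref{sec:leaf} describes the
quotient as a manifold. Section \ref{sec:multi} answers the {\em question}
``why does a multi-vector field lift to it?'' with one pointwise identity, and
recovers \cite[Theorem 3.7]{LG}. Section \ref{sec:sympl} proves the main
theorem, and {\em does not use Section \ref{sec:multi}}. Section
\ref{sec:char} answers the {\em question} ``which resolutions arise in this
way?'', and recovers \cite[Theorem 5.5]{LG} for every source-connected
symplectic groupoid, with no use of cotangent paths.

The statement of \cite[Theorem 4.6]{LG} leaves implicit two hypotheses that
are used in its proof: $\Gamma$ is source-connected, and, for the last item,
source-simply-connected. We assume the first. We do without the second by
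proving a more general formula. Section \ref{sec:ex} shows that neither can
simply be omitted.

\subsection{Credits}

The definitions, the construction and the three theorems are due to
\cite{LG}, whose arXiv numbering we follow. None of the results of that paper
is used. Section \ref{sec:leaf} is a compact version of the argument for
\cite[Proposition 2.11]{LG}. Density arguments occur at several places in
\cite{LG}. In particular, identity (\ref{eq:leaf}) below and a rank argument
appear in the proof of its Theorem 5.5, where they show that a map to a given
resolution is a submersion; we borrow that step in Section \ref{sec:char}.
What we add is that they can replace the whole reduction procedure. Lemma
\ref{lem:pair} comes from \cite{ILX}, and Lemma \ref{lem:flow} is classical.
We include their proofs.

\subsection{Notations and standard facts}

\paragraph{Manifolds.} We work over ${\mathbb K}={\mathbb R}$ or
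${\mathbb C}$. Maps and tensors are accordingly smooth or holomorphic,
dimensions are taken over ${\mathbb K}$, functions are local, and flows are in
real time. Manifolds are Hausdorff. Submanifolds, including sub-Lie groupoids,
are embedded. We write $TL^\perp$ for the conormal bundle of $L$. Recall that a
submersion is open, so that taking inverse images by it commutes with taking
closures, and preserves density.

\paragraph{Lie groupoids.} A Lie groupoid $\Gamma\toto M$ has source $s$,
target $t$ and unit map $\epsilon$, and $\gamma\gamma'$ is defined when
$t(\gamma)=s(\gamma')$. We set $\Gamma_L=s^{-1}(L)$,
$\Gamma_L^L=s^{-1}(L)\cap t^{-1}(L)$ and $\Gamma_x=s^{-1}(x)$. The isotropy
group at $x$ is $I_x(\Gamma)$. The algebroid is
$A=\ker\diff s|_{\epsilon(M)}$, with anchor $\rho=\diff t$.

\paragraph{Hamiltonian vector fields.} We put $X_f=\{\cdot,f\}$. On a
symplectic manifold, and in particular on a symplectic leaf,
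$\omega(X_f,\cdot)=\diff f$.

\paragraph{Results that we quote.} We need three textbook facts. They hold,
with the same proofs, in the holomorphic setting.

\begin{enumerate}
\item[(F1)] If $\Gamma$ is source-connected, its orbits are the leaves of $A$.
If $\cS$ is the leaf through $x$, then $t:\Gamma_x\to\cS$ is a principal bundle
for the left action of $I_x(\Gamma)$. See \cite[Chapter 5]{MM} and \cite{Ma}.
\item[(F2)] (Godement.) Let $E\subset N\times N$ be an equivalence relation
which is a closed submanifold, and whose second projection is a submersion.
Then $N/E$ is a manifold and $N\to N/E$ is a submersion. See
\cite[Part II, Chapter III, \S12]{Se}.
\item[(F3)] If a symplectic groupoid $(\Gamma,\omega_\Gamma)$ integrates a
Poisson manifold $M$, then $\dim\Gamma=2\dim M$, $s$ is Poisson, $t$ is
anti-Poisson, and $\{s^*f,t^*g\}=0$. The vector fields $Y_f:=-X_{t^*f}$ are
left-invariant, and $\diff_xf\mapsto Y_f(\epsilon(x))$ identifies $T^*M$ with
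$A$. See \cite{CDW}.
\end{enumerate}
In the setting of (F3), the $Y_f$ span $\ker\diff s$ at every point, and
\begin{equation}\label{eq:ham}
 s_*X_{s^*f}=X_f,\qquad t_*X_{s^*f}=0,\qquad s_*Y_f=0,\qquad t_*Y_f=X_f .
\end{equation}

\section{The quotient as a resolution of a leaf closure.}\label{sec:leaf}

\subsection{Resolutions and crossings}

Let $\cS$ be a locally closed leaf of a Lie algebroid $A\to M$. Note that $\cS$
is open in $\bS$.

\begin{defn}
An {\em \'etale resolution} of $\bS$ is a manifold $Z$ with a map
$\phi:Z\to M$ of image $\bS$, such that $Z_0:=\phi^{-1}(\cS)$ is dense in $Z$
and $\phi:Z_0\to\cS$ is a local isomorphism. It is a {\em covering resolution}
if $Z_0$ is connected, and a {\em resolution} if $\phi:Z_0\to\cS$ is
bijective.
\end{defn}

\begin{defn}
An {\em algebroid crossing} of $\bS$ is a submanifold $L\subset M$ such that
\begin{enumerate}
\item $L_0:=L\cap\cS$ is dense in $L$, and $L$ meets every leaf contained in
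$\bS$,
\item the bundle $\rho^{-1}(TL_0)\to L_0$ extends to a subbundle $B$ of
$A|_L$, called the {\em normalisation}.
\end{enumerate}
\end{defn}

Thus $L\subset\bS$, and $L_0$ is open in $L$. Given a groupoid $R\toto L$, we
call $L_0$ {\em $R$-connected} if one can go from any of its points to any
other by finitely many moves, each of which stays in a connected component of
$L_0$ or follows an arrow of $R$.

\subsection{Construction of the resolution}

\begin{prop}\label{prop:quot}
Let $\Gamma\toto M$ be a source-connected Lie groupoid, $\cS$ a locally closed
leaf, and $L$ an algebroid crossing of $\bS$ with normalisation $B$. If
$R\toto L$ is a sub-Lie groupoid that integrates $B$ and is closed in
$\Gamma_L^L$, then the following hold, for any $x\in L_0$.
\begin{enumerate}
\item $Z(R):=R\backslash\Gamma_L$ is a manifold, the projection
$p:\Gamma_L\to Z(R)$ is a submersion, and the map $\phi$ defined by
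$\phi\circ p=t$ is an \'etale resolution of $\bS$.
\item If $L_0$ is $R$-connected, it is a covering resolution, with typical
fiber $\pi_0(I_x(\Gamma))/\pi_0(I_x(R))$.
\item It is a resolution if and only if $\Gamma_{L_0}^{L_0}\subset R$. In that
case, $R=\overline{\Gamma_{L_0}^{L_0}}\cap\Gamma_L^L$.
\item If $L_0$ is connected and $R$ is source-connected, the typical fiber is
$$ \pi_1(\cS)\big/\big(t_*\pi_1(\Gamma_x)\cdot j(\pi_1(L_0))\big), $$
where $j$ is induced by the inclusion $L_0\subset\cS$. For a
source-simply-connected $\Gamma$, this is $\pi_1(\cS)/j(\pi_1(L_0))$.
\end{enumerate}
\end{prop}

\begin{proof}
1) The orbit relation is
$$ E=\{(\gamma',\gamma)\in\Gamma_L\times\Gamma_L \mid t(\gamma')=t(\gamma)
\mbox{ and } \gamma'\gamma^{-1}\in R\}. $$
It is closed, since $\gamma'\gamma^{-1}$ always lies in $\Gamma_L^L$. The
isomorphism $(g,\gamma)\mapsto(g\gamma,\gamma)$ from $\Gamma\times_{t,s}\Gamma$
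to $\Gamma\times_{t,t}\Gamma$ maps $R\times_{t,s}\Gamma_L$ onto $E$. So $E$ is
a submanifold, and its second projection is a pull-back of the submersion
$t:R\to L$. By (F2), $Z(R)$ is a manifold, and
$$ \dim Z(R)=\dim L+\rk A-\rk B=\dim\cS . $$
The last equality is read over $L_0$, where $B=\rho^{-1}(TL)$ and
$\rho(A)=T\cS$.

Taking closures in $s^{-1}(\cS)=t^{-1}(\cS)$ shows that $\bS$ is a union of
leaves. Since $L$ meets all of them, $\phi(Z(R))=t(\Gamma_L)=\bS$. The set
$p^{-1}(Z_0)=\Gamma_{L_0}$ is open and dense in $\Gamma_L$, so $Z_0$ is open
and dense. By (F1), $t$ is a submersion from $\Gamma_y$ onto $\cS$ for each
$y\in L_0$. Hence $\phi:Z_0\to\cS$ is a submersion between manifolds of the
same dimension.

2) The sets $p(\Gamma_y)$, $y\in L_0$, are connected and cover $Z_0$. They are
open, because $\phi$ is \'etale and $t:\Gamma_y\to\cS$ is a submersion. Two of
them are equal if an arrow of $R$ joins their indices, and are disjoint
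otherwise. They are therefore the components of $Z_0$. The one that contains
$p(\epsilon(y))$ does not change when $y$ moves in a component of $L_0$ or
along an arrow of $R$. Hence $Z_0=p(\Gamma_x)=I_x(R)\backslash\Gamma_x$. By
(F1), this is a bundle over $\cS$ with fiber $I_x(R)\backslash I_x(\Gamma)$.
The fiber is discrete, so $I_x(R)$ is open in $I_x(\Gamma)$, and the cosets can
be computed on $\pi_0$.

3) The map $\phi$ is injective on $Z_0$ exactly when $\gamma'\gamma^{-1}\in R$
for all $\gamma,\gamma'\in\Gamma_{L_0}$ with the same target, that is, when
$\Gamma_{L_0}^{L_0}\subset R$. In that case
$\Gamma_{L_0}^{L_0}=R\cap s^{-1}(L_0)$ is dense in $R$, which is closed in
$\Gamma_L^L$.

4) Now $L_0$ is a leaf of $B$. By (F1), $R_x\to L_0$ and $\Gamma_x\to\cS$ are
principal bundles with connected total spaces. Lifting loops gives a surjective
morphism $\pi_1(\cS)\to\pi_0(I_x(\Gamma))$, whose kernel is
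$t_*\pi_1(\Gamma_x)$ and which maps $j(\pi_1(L_0))$ onto $\pi_0(I_x(R))$. We
conclude by 2).
\end{proof}

The next lemma is what replaces reduction.

\begin{lem}\label{lem:ext}
Let $p:N\to Z$ be a surjective submersion, and $U\subset Z$ an open subset with
$p^{-1}(U)$ dense. Let $\alpha$ on $N$ and $\beta$ on $U$ be two differential
forms, or two maps to the same manifold. If $\alpha=p^*\beta$ on $p^{-1}(U)$,
then $\beta$ extends uniquely to $Z$, and $\alpha=p^*\beta$ on $N$.
\end{lem}

\begin{proof}
For each local section $\sigma$ of $p$, the pull-back $\sigma^*\alpha$ agrees
with $\beta$ on $U$. Since $U$ is dense, these pull-backs glue. The identity
$\alpha=p^*\beta$ extends by continuity.
\end{proof}

\section{Lifting a multi-vector field.}\label{sec:multi}

\subsection{Compatible resolutions}

\begin{defn}
Let $\pi_M$ be a $k$-vector field tangent to $\cS$. An \'etale resolution
$(Z,\phi)$ is {\em compatible} with $\pi_M$ if the lift $\pi_Z$ of $\pi_M$ to
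$Z_0$ extends to $Z$.
\end{defn}

A submanifold is {\em coisotropic} for a $k$-vector field if the latter
vanishes on any $k$ conormal covectors. A $k$-vector field $\pi_\Gamma$ on
$\Gamma$ is {\em multiplicative} if the graph
$\{(\gamma_1,\gamma_2,\gamma_1\gamma_2)\}$ is coisotropic for
$\pi_\Gamma\oplus\pi_\Gamma\oplus(-1)^{k+1}\pi_\Gamma$.

\subsection{Multiplicative multi-vector fields and their lifts}

\begin{theo}\label{theo:multi}
Keep the hypotheses of Proposition \ref{prop:quot}. If $\pi_\Gamma$ is a
multiplicative $k$-vector field with $k\geq2$, and $L$ is coisotropic for
$\pi_M=s_*\pi_\Gamma$, then
\begin{enumerate}
\item $\pi_M$ is tangent to $\cS$, and $(Z(R),\phi)$ is compatible with
$\pi_M$,
\item whenever functions $F_i$ on $\Gamma$ restrict to $p^*f_i$ on $\Gamma_L$,
\begin{equation}\label{eq:multi}
 p^*\big(\pi_{Z(R)}[f_1,\dots,f_k]\big)
 =(-1)^{k+1}\,\pi_\Gamma[F_1,\dots,F_k]\big|_{\Gamma_L},
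\end{equation}
and this relation determines $\pi_{Z(R)}$,
\item $\pi_{Z(R)}$ is Poisson if $\pi_\Gamma$ is a Poisson bivector field.
\end{enumerate}
\end{theo}

The sign in (\ref{eq:multi}) is that of \cite[Lemma 3.8]{LG}. We use
multiplicativity only through the following lemma, which also shows that
$\pi_M$ is well defined.

\begin{lem}\label{lem:pair}
There is a $k$-vector field $\pi_M$ such that
$(s,t)_*\pi_\Gamma=\pi_M\oplus(-1)^{k+1}\pi_M$.
\end{lem}

\begin{proof}
The following functions of $(\gamma_1,\gamma_2,\gamma_3)$ vanish on the graph:
$$ a_f=f(s\gamma_1)-f(s\gamma_3),\quad b_f=f(t\gamma_2)-f(t\gamma_3),\quad
   c_f=f(t\gamma_1)-f(s\gamma_2). $$
Coisotropy, applied to $k$ functions of type $a$, says that
$\pi_\Gamma[s^*f_1,\dots,s^*f_k]$ has the same value at $\gamma_1$ and at
$\gamma_1\gamma_2$. Taking a unit for $\gamma_1$, we see that
$\pi_M=s_*\pi_\Gamma$ is well defined. Applied to $k$ functions of type $c$, it
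gives $t_*\pi_\Gamma=(-1)^{k+1}\pi_M$. Applied to functions of types $a$ and
$b$, with both types present, it involves the third factor only. It then says
that $\pi_\Gamma$ vanishes on any mixture of functions $s^*f$ and $t^*g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:multi}]
Let $x\in\cS$ and $\alpha\in T_x\cS^\perp$. At $\epsilon(x)$, the covector
$t^*\alpha$ vanishes on $\ker\diff s$, so it equals some $s^*\beta$. As
$k\geq2$, Lemma \ref{lem:pair} gives
$\pi_M(\alpha,\alpha_2,\dots,\alpha_k)
=\pm\pi_\Gamma(s^*\beta,t^*\alpha_2,\dots,t^*\alpha_k)=0$.
So $\pi_M$ is tangent to $\cS$, and $\pi_{Z(R)}$ is defined on $Z_0$.

Let $\gamma\in\Gamma_{L_0}$. Since $\phi$ is an immersion at $p(\gamma)$, we
can write $\diff f_i=\phi^*\alpha_i$ at that point. Then
$\diff_\gamma F_i-t^*\alpha_i$ vanishes on $T_\gamma\Gamma_L$, so that
$$ \diff_\gamma F_i=s^*\beta_i+t^*\alpha_i \qquad\mbox{with }
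   \beta_i\in T_{s(\gamma)}L^\perp . $$
By Lemma \ref{lem:pair},
$$ \pi_\Gamma[F_1,\dots,F_k](\gamma)=\pi_M(\beta_1,\dots,\beta_k)
   +(-1)^{k+1}\pi_M(\alpha_1,\dots,\alpha_k). $$
The first term vanishes because $L$ is coisotropic. This proves
(\ref{eq:multi}) on $\Gamma_{L_0}$.

Near any point of $\Gamma_L$, every $p^*f_i$ has an extension $F_i$. Take the
$f_i$ among local coordinates of $Z(R)$, and apply Lemma \ref{lem:ext} near
that point. The coefficients of $\pi_{Z(R)}$ extend, and (\ref{eq:multi}) holds
everywhere and determines them. Lastly, the Jacobi identity passes from
$\Gamma$ to $M$ through $s$, from $M$ to $Z_0$, and from $Z_0$ to $Z(R)$ by
density.
\end{proof}

\section{Symplectic resolutions from symplectic groupoids.}\label{sec:sympl}

\subsection{Symplectic resolutions and Lagrangian crossings}

From now on, $(M,\pi_M)$ is a Poisson manifold of dimension $n$, and
$(\cS,\omega_\cS)$ is a locally closed symplectic leaf of dimension $2l$.

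\begin{defn}
An \'etale resolution $(Z,\phi)$ of $\bS$ is {\em symplectic} if
$\phi^*\omega_\cS$ extends from $Z_0$ to a symplectic form on $Z$. The map
$\phi$ is then Poisson, by density. The resolution is {\em complete} if, for
every local function $f$, the flow of $X_{\phi^*f}$ from a point $z$ exists up
to time $1$ whenever the flow of $X_f$ from $\phi(z)$ does.
\end{defn}

\begin{defn}
A {\em Lagrangian crossing} of $\bS$ is a submanifold $L\subset M$ that meets
every leaf contained in $\bS$, and such that $L_0=L\cap\cS$ is dense in $L$ and
Lagrangian in $\cS$.
\end{defn}

For $x\in L_0$, the vector $X_f(x)$ lies in the Lagrangian space $T_xL$ if and
only if $\diff f$ vanishes on $T_xL$. So $L$ is an algebroid crossing for
$T^*M$, with normalisation $TL^\perp$.

\subsection{The main theorem}

\begin{theo}\label{theo:main}
Let $L$ be a Lagrangian crossing of $\bS$. If
\begin{enumerate}
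\item[(i)] $(\Gamma\toto M,\omega_\Gamma)$ is a source-connected symplectic
groupoid integrating $(M,\pi_M)$, and
\item[(ii)] $R\toto L$ is a sub-Lie groupoid that integrates $TL^\perp$ and is
closed in $\Gamma_L^L$,
\end{enumerate}
then the following hold, for any $x\in L_0$.
\begin{enumerate}
\item $Z(R)=R\backslash\Gamma_L$, with the map $\phi$ induced by $t$, is a
complete \'etale symplectic resolution of $\bS$. Its symplectic form is
determined by
\begin{equation}\label{eq:omega}
 p^*\omega_{Z(R)}=-\imath^*\omega_\Gamma ,
\end{equation}
where $\imath:\Gamma_L\to\Gamma$ is the inclusion.
\item If $L_0$ is $R$-connected, it is a covering resolution, with typical
fiber $\pi_0(I_x(\Gamma))/\pi_0(I_x(R))$.
\item It is a resolution if and only if $\Gamma_{L_0}^{L_0}\subset R$. In that
case, $R=\overline{\Gamma_{L_0}^{L_0}}\cap\Gamma_L^L$.
\item If $L_0$ is connected and $R$ is source-connected, the typical fiber is
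$\pi_1(\cS)/\big(t_*\pi_1(\Gamma_x)\cdot j(\pi_1(L_0))\big)$. For a
source-simply-connected $\Gamma$, this is $\pi_1(\cS)/j(\pi_1(L_0))$.
\end{enumerate}
\end{theo}

We start with two lemmas, in which $R$ does not appear.

\begin{lem}\label{lem:key}
The form $\imath^*\omega_\Gamma$ has rank at least $2l$ at every point of
$\Gamma_L$, and
\begin{equation}\label{eq:leaf}
 -\imath^*\omega_\Gamma=t^*\omega_\cS \qquad\mbox{on }\Gamma_{L_0}.
\end{equation}
\end{lem}

\begin{proof}
The space $T_\gamma\Gamma_L$ has dimension $n+l$, and its symplectic orthogonal
has dimension $n-l$. The kernel of $\imath^*\omega_\Gamma$ lies in that
orthogonal, so the rank is at least $2l$.

Let $v,w$ be tangent to $\Gamma_{L_0}$ at $\gamma$. As $s_*v$ is tangent to
$\cS$, it is the value of some $X_f$. Then $v-X_{s^*f}\in\ker\diff s$, so that
$v=X_{s^*f}+Y_g$ at $\gamma$ for some $g$. By (\ref{eq:ham}), $t_*v=X_g$, and
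$$ \omega_\Gamma(v,w)=\diff f(s_*w)-\diff g(t_*w)
   =\omega_\cS(s_*v,s_*w)-\omega_\cS(t_*v,t_*w). $$
The first term on the right vanishes because $L_0$ is Lagrangian.
\end{proof}

\begin{lem}\label{lem:flow}
Every integral curve $c:[0,1]\to M$ of $X_f$ lifts to an integral curve of
$Y_f$ starting at any given point of $t^{-1}(c(0))$.
\end{lem}

\begin{proof}
Each time $\tau_0$ lies in an interval $J$, open in $[0,1]$, on which $Y_f$ has
an integral curve $g$ with $g(\tau_0)=\epsilon(c(\tau_0))$. This curve lifts
$c$. For any $\tau_1\in J$ and any $\gamma\in t^{-1}(c(\tau_1))$, left
invariance shows that $\tau\mapsto\gamma\,g(\tau_1)^{-1}g(\tau)$ is an integral
curve through $\gamma$ defined on the whole of $J$. Finitely many such
intervals cover $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:quot}, $(Z(R),\phi)$ is an \'etale resolution, of
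dimension $2l$, for which items 2, 3 and 4 hold.

By (\ref{eq:leaf}), we have $-\imath^*\omega_\Gamma=p^*(\phi^*\omega_\cS)$ on
the dense subset $\Gamma_{L_0}=p^{-1}(Z_0)$. By Lemma \ref{lem:ext},
$\phi^*\omega_\cS$ extends to a form $\omega_{Z(R)}$ that satisfies
(\ref{eq:omega}). This form is closed, by density. Its rank is that of its
pull-back by $p$, hence at least $2l$ by Lemma \ref{lem:key}. It is therefore
symplectic.

The field $Y_f$ is tangent to $\Gamma_L$. For $w$ tangent to $\Gamma_L$,
relation (\ref{eq:omega}) gives
$$ \omega_{Z(R)}(p_*Y_f,p_*w)=\omega_\Gamma(X_{t^*f},w)=\diff(\phi^*f)(p_*w), $$
so that $p_*Y_f=X_{\phi^*f}$. The lifts given by Lemma \ref{lem:flow} stay in a
source fiber, and their images by $p$ are integral curves of $X_{\phi^*f}$.
This proves completeness.
\end{proof}

\section{Which symplectic resolutions are obtained.}\label{sec:char}

\begin{defn}
A symplectic resolution $(Z,\phi_Z,\omega_Z)$ of $\bS$ is
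{\em $L$-compatible} if $\phi_Z$ maps some submanifold $L_Z\subset Z$
isomorphically onto $L$. We write $\sigma:L\to L_Z$ for the inverse map.
\end{defn}

\begin{theo}\label{theo:char}
Let $L$ be a Lagrangian crossing of $\bS$, and $\Gamma$ a source-connected
symplectic groupoid integrating $(M,\pi_M)$. If $(Z,\phi_Z,\omega_Z)$ is a
complete $L$-compatible symplectic resolution, then
\begin{enumerate}
\item $R=\overline{\Gamma_{L_0}^{L_0}}\cap\Gamma_L^L$ is a sub-Lie groupoid
integrating $TL^\perp$,
\item the symplectic resolution $Z(R)$ is isomorphic to an open subset of $Z$,
\item this subset is the whole of $Z$ if $\phi:Z(R)\to M$ is proper.
\end{enumerate}
\end{theo}

In \cite{LG}, $\Gamma$ is also assumed to be source-simply-connected, so that
an action on $Z$ can be built from homotopies of cotangent paths as in
\cite{CF}. Density lets us work with local constructions instead.

\begin{lem}\label{lem:Xi}
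There is a map $\Xi:\Gamma_L\to Z$ such that $\phi_Z\circ\Xi=t$.
\end{lem}

\begin{proof}
On the dense subset $\Gamma_{L_0}$, such a map has to be
$\phi_Z^{-1}\circ t$. Local solutions therefore glue, and it suffices to find
one near a given $\gamma\in\Gamma_L$.

Let $x=s(\gamma)$. The $Y_f$ span the tangent spaces of the connected manifold
$\Gamma_x$. Hence $\gamma=F_\Gamma(\epsilon(x))$ for some finite composition
$F_\Gamma$ of time-one flows of fields $Y_f$. Let $F_M$ and $F_Z$ be the
corresponding compositions for the fields $X_f$ and $X_{\phi_Z^*f}$. Then $F_M$
is defined at $x$, so that $F_Z$ is defined at, and hence near, $\sigma(x)$ by
completeness.

Choose coordinates $x_1,\dots,x_n$ of $M$ around $x$. For a small
$a\in{\mathbb K}^n$, let $E^a_\Gamma$, $E^a_M$ and $E^a_Z$ be the three
time-one flows attached to $f=\sum a_ix_i$. The $Y_{x_i}$ form a basis of
$\ker\diff s$. So $(y,a)\mapsto F_\Gamma E^a_\Gamma\,\epsilon(y)$ is an
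isomorphism from a neighbourhood of $(x,0)$ in $L\times{\mathbb K}^n$ onto a
neighbourhood of $\gamma$ in $\Gamma_L$. Put
$$ \Xi\big(F_\Gamma E^a_\Gamma\,\epsilon(y)\big)=F_ZE^a_Z\,\sigma(y). $$
Both $t$ and $\phi_Z\circ\Xi$ send this point to $F_ME^a_M(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:char}]
1) By (\ref{eq:leaf}) and density, $\Xi^*\omega_Z=-\imath^*\omega_\Gamma$. This
form has rank at least $2l=\dim Z$, so $\Xi$ is a submersion. Hence
$\Xi^{-1}(L_Z)$ is a submanifold, on which $t$ is a submersion to $L$. It is
closed in $\Gamma_L^L$, where its equation is $\Xi=\sigma\circ t$. Its part
over $L_0$ is $\Gamma_{L_0}^{L_0}$, and this part is dense in it. Therefore
$\Xi^{-1}(L_Z)=R$.

By its definition, $R$ contains the units of $L$ and is stable under inversion,
so $s:R\to L$ is a submersion too. The composable pairs whose middle point lies
in $L_0$ are then dense among all composable pairs, and $R$ is stable under
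products by continuity. Its algebroid is $\rho^{-1}(TL)=TL^\perp$ over $L_0$,
and hence is $TL^\perp$ over $L$.

2) By Theorem \ref{theo:main}, $Z(R)$ is a symplectic resolution. By Lemma
\ref{lem:ext} applied to $\Xi$, the isomorphism $\phi_Z^{-1}\circ\phi$ over
$\cS$ extends to a map $\Psi:Z(R)\to Z$. By density, $\phi_Z\circ\Psi=\phi$ and
$\Psi^*\omega_Z=\omega_{Z(R)}$, so $\Psi$ is a local isomorphism. If two
distinct points had the same image, disjoint neighbourhoods of them would have
overlapping open images. The overlap would meet $\phi_Z^{-1}(\cS)$, over which
$\Psi$ is injective, and this is a contradiction. So $\Psi$ is an open
embedding.

3) If $\phi=\phi_Z\circ\Psi$ is proper, so is $\Psi$. Its image is then closed
as well as dense.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples use the pair groupoid $\Gamma=M\times M$ of a symplectic
manifold, a connected Lagrangian submanifold $L$, and $R=L\times L$. Then
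$Z(R)=M$, and $\phi$ is the identity.

\begin{example}
Let $M$ be the disjoint union of two planes, $\cS$ one of them, and $L$ a line
in $\cS$. The image of $\phi$ is not $\bS$. So source-connectedness cannot be
omitted from Theorem \ref{theo:main}.
\end{example}

\begin{example}
Let $M=\cS=T^*S^1$, and let $L$ be a cotangent fiber. The typical fiber of
$\phi$ is a point, whereas $\pi_1(\cS)/j(\pi_1(L))={\mathbb Z}$. So the factor
$t_*\pi_1(\Gamma_x)$ in Theorem \ref{theo:main}(4) is needed when $\Gamma$ is
not source-simply-connected.
\end{example}

\end{document}
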